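\documentclass[12pt,reqno]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\h}{\mathbb H}
\newcommand{\R}{\mathbb R}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\claim}[2]{\medskip\noindent{\bf Claim #1.} {\em #2}\smallskip}

\begin{document}
\title{\bf Hypersurfaces with $H_{r+1}=0$ and horizontal ends in $\h^n\times\R$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a connected hypersurface immersed in $\h^n\times\R$, $n\geq3$, with $H_2=0$ and finitely many ends, each a vertical graph asymptotic to a slice. We show that it is a slice or a rotational catenoid if it has at most two ends, and also if it is embedded. No ellipticity is assumed. The same holds for $H_{r+1}=0$, $2\leq r\leq n-2$, when at each point $H_1,\dots,H_r$ are nonnegative for one of the two normals.
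\end{abstract}

\section*{Introduction}

Our subject is the uniqueness of the $r$-catenoids, the complete rotational annuli of $\h^n\times\R$ that are $r$-minimal, i.e.\ satisfy $H_{r+1}=0$. Throughout, $1\leq r\leq n-2$. An end is called {\em horizontal} if it is a vertical graph over the exterior of a ball and its height has a finite limit (Definition \ref{ends}).

Maria Fernanda Elbert, Barbara Nelli and Walcy Santos proved the following Schoen-type theorem \cite[Theorem 3.2]{ENS}. A complete connected $r$-minimal hypersurface with horizontal ends is an $r$-catenoid if it has two ends, is embedded, and has $H_{r+2}\neq0$ everywhere. The last hypothesis makes the equation elliptic. We replace it by
\begin{itemize}
\item[(C)] {\em at each point, $H_1,\dots,H_r\geq0$ for at least one of the two unit normals.}
\end{itemize}
Condition (C) is no restriction at all for $r=1$, and it reads $H_2\geq0$ for $r=2$. It allows the equation to degenerate on any set, and the normal in it need not vary continuously. It is implied by the hypotheses of \cite{ENS} (Corollary \ref{elliptic}).

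Under (C), we first prove that a connected {\em immersed} $r$-minimal hypersurface with at most two ends, all horizontal, is a slice or an $r$-catenoid (Theorem \ref{two-ends}). Embeddedness and ellipticity thus become conclusions. Then we prove the same for embedded hypersurfaces with {\em any finite number} of horizontal ends (Theorem \ref{many-ends}). In addition, we count the $r$-catenoids spanning two equal coaxial spheres (Corollary \ref{count}). This answers the Question in \cite[Section 2]{ENS}, left open there for $n<2(r+1)$.

The model for such results is Richard Schoen's characterization of the Euclidean catenoid \cite{S}. Versions for higher order mean curvatures in Euclidean space, under ellipticity assumptions, are due to Jorge Hounie and Maria Luiza Leite \cite{HL2} and to Levi Lopes de Lima and Antonio Sousa \cite{LS}, among others. Minimal hypersurfaces of $\h^n\times\R$ with two horizontal ends were treated by Barbara Nelli, Ricardo Sa Earp and Eric Toubiana \cite{NST}, and for $r=1$ our Theorem \ref{two-ends} is the exact analogue of their result. Theorem \ref{many-ends} should be contrasted with Filippo Morabito's embedded three-ended minimal surfaces in $\h^2\times\R$ \cite{Mo}. The later papers \cite{LMS,NPR} classify invariant examples and prove rigidity results for positive higher order mean curvature. As far as we know, \cite[Theorem 3.2]{ENS} has not been improved before.

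As in \cite{S,NST,ENS}, we reflect first in slices and then in vertical hyperplanes. There are two new difficulties. The first is that the strong maximum principle may fail. We use instead a convex hull property of contact sets, and a boundary lemma which shows that the equation is elliptic at the point where the reflection stops. The second is that $H_1$ may change sign. Here we build on ideas of Lan-Hsuan Huang and Damin Wu, who studied this phenomenon for Euclidean hypersurfaces of nonnegative scalar curvature and applied it to Schwarzschild graphs \cite{HW1,HW2} (see \cite{Cv} for an extension to other ambient spaces). We also exploit the curvature term in the Codazzi equation of $\h^n\times\R$. We do not know whether (C) can be dropped for $r\geq2$.

Section 1 contains notation and algebraic facts, and Section 2 deals with the $r$-catenoids. Sections 3 and 4 address the two difficulties just described. The uniqueness theorems are proved in Section 5.

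\section{Preliminaries}

Let $X=(\xi,h):M^n\to\h^n\times\R$ be a $C^\infty$ immersion of a manifold without boundary. Let $N$ be a local unit normal and $A$ its shape operator, and put $\nu=\la N,\partial_t\ra$ and $T=\nabla h=\partial_t-\nu N$. We write $\sigma_j$ for the $j$-th elementary symmetric function of the eigenvalues, and $S_j=\sigma_j(A)=\binom nj H_j$. The Newton tensors are $P_0=I$ and $P_j=S_jI-AP_{j-1}$. One has (see \cite{D})
\begin{equation}\label{structure}
\begin{gathered}
\nabla^2h=\nu A,\qquad \nabla\nu=-AT,\\
(\nabla_YA)Z-(\nabla_ZA)Y=\nu\big(\la Y,T\ra Z-\la Z,T\ra Y\big).
\end{gathered}
\end{equation}
Tracing the last equation, and using it to differentiate the second, we get
\begin{equation}\label{derived}
\dv P_1=(n-1)\nu T,\qquad
\nabla^2\nu=-\nabla_TA+\nu\big(|T|^2I-T\otimes T-A^2\big).
\end{equation}
A point is {\em horizontal} if $T=0$, {\em vertical} if $\nu=0$, and {\em oblique} otherwise. It is {\em flat} if $A=0$.

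We denote by $D$ the connection of $\h^n$. The vertical graph of $u$ has metric $g_\h+du^2$, and its second fundamental form for the upward normal is $D^2u/\sqrt{1+|Du|^2}$. Let $\rho$ be the distance to the origin of $\h^n$. Let $\phi$ be the exponential of a fixed Busemann function, so that
$$\phi>0,\qquad D\phi\neq0,\qquad D^2\phi=\phi\, g_\h.$$
Functions on $\h^n$ are also viewed as functions on $M$, by composition with $\xi$.

\begin{definition}\label{ends}
We say that $M$ has {\em $m$ horizontal ends} if, for some $R$, the subset $\{\rho\leq R\}$ of $M$ is compact, and the subset $\{\rho\geq R\}$ has $m$ components, which are the graphs of smooth functions $u_1,\dots,u_m$ on $\{\rho\geq R\}\subset\h^n$ with $u_i\to c_i\in\R$ as $\rho\to\infty$.
\end{definition}

Such an immersion is proper and complete. The $c_i$ need not be distinct, and nothing is assumed about the derivatives of the $u_i$.

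Let $\Gamma_j$ be the set of symmetric matrices with $\sigma_1,\dots,\sigma_j>0$, and let $\Gamma=\Gamma_{r+1}$. By G\aa rding's theory \cite{G}, $\Gamma_j$ is an open convex cone, namely the component of $\{\sigma_j\neq0\}$ containing the positive definite matrices. Its closure is $\{\sigma_1,\dots,\sigma_j\geq0\}$, and $\overline\Gamma_j+\Gamma_j\subset\Gamma_j$. If $e$ is a unit vector and $B_e$ is the restriction of the form $B$ to $e^\perp$, then
$$\sigma_j(B+s\,e\otimes e)=\sigma_j(B)+s\,\sigma_{j-1}(B_e),\qquad \sigma_{j-1}(B_e)=\la P_{j-1}(B)e,e\ra.$$
Letting $s\to+\infty$, we see that
\begin{equation}\label{restrict}
B\in\overline\Gamma_j\quad\Longrightarrow\quad B_e\in\overline\Gamma_{j-1}\ \text{ and }\ P_{j-1}(B)\geq0.
\end{equation}
We shall also use a classical consequence of Rolle's theorem:
\begin{equation}\label{rolle}
\sigma_r(B)=\sigma_{r+1}(B)=0\quad\Longrightarrow\quad \operatorname{rank}B\leq r-1.
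\end{equation}
We call $B$ {\em admissible} if $B\in\overline\Gamma$ and $\sigma_{r+1}(B)=0$. For an $r$-minimal hypersurface, (C) says that at each point $A$ or $-A$ is admissible.

\begin{lem}\label{algebra}
Let $B$ be admissible.
\begin{itemize}
\item[(a)] $|B|\leq\tr B$. In particular $P_1(B)\geq0$.
\item[(b)] If $B$ has a negative eigenvalue, then $P_r(B)>0$.
\item[(c)] There is a symmetric $Q\geq0$ with $\tr Q=1$ such that $\tr(QB')\geq0=\tr(QB)$ for all $B'\in\overline\Gamma$, and $\la Qe,e\ra\geq1/n$ for every unit vector $e$ with $\la Be,e\ra\leq0$.
\end{itemize}
\end{lem}

\begin{proof}
Part (a) follows from $|B|^2=\sigma_1^2-2\sigma_2$.

For (b), suppose that $\sigma_r(B_e)=0$ for a unit eigenvector $e$. Since $\sigma_{r+1}(B)=0$, also $\sigma_{r+1}(B_e)=0$. By \eqref{rolle}, $B$ has rank at most $r$. Then all the coefficients of $\det(xI+B)$ are nonnegative, so $B\geq0$. With \eqref{restrict}, this proves (b).

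We turn to (c). If $B\geq0$, its rank is at most $r$. Let $Q$ be the orthogonal projection onto $\ker B$, divided by its trace. Repeated use of \eqref{restrict} gives $\tr(QB')\geq0$. The last property holds because $\la Be,e\ra\leq0$ forces $e\in\ker B$.

Otherwise let $Q=P_r(B)/\tr P_r(B)$, where $\tr P_r(B)=(n-r)\sigma_r(B)>0$. The number $\tr(P_r(B)B')$ is the derivative of $\sigma_{r+1}(B+sB')$ at $s=0$. It is nonnegative for $B'\in\overline\Gamma$ and zero for $B'=B$. Now let $\la Be,e\ra\leq0$. Choose an orthonormal eigenbasis $e_i$ of $B_e$, and let $B_{e,i}$ be the restriction of $B_e$ to $e_i^\perp$. With $\sigma_{-1}=0$, \eqref{restrict} gives
$$\sigma_r(B)=\sigma_r(B_e)+\la Be,e\ra\sigma_{r-1}(B_e)-\sum_i\la Be,e_i\ra^2\sigma_{r-2}(B_{e,i})\leq\sigma_r(B_e).$$
Hence $\la Qe,e\ra\geq1/(n-r)$.
\end{proof}

In particular, on an $r$-minimal hypersurface satisfying (C), the flat points are the zeros of $S_1$, and $A$ is admissible exactly where $S_1\geq0$.

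\begin{lem}\label{basic}
Let $M$ be $r$-minimal.
\begin{itemize}
\item[(a)] For $\eps>0$, the functions $\eps\phi\pm h$ have no local maximum on $M$. Consequently, the extrema of $h$ on a compact subset of $M$ are attained on its boundary, and $\min c_i\leq h\leq\max c_i$ if $M$ has horizontal ends.
\item[(b)] Suppose that $p$ is not horizontal, $A(p)$ is admissible, and the restriction of $\rho$ to $\{h=h(p)\}$ has a local maximum at $p$. Then $\la N,\partial_\rho\ra<0$ at $p$.
\end{itemize}
\end{lem}

\begin{proof}
(a) At a local maximum, $M$ is tangent to a level set of $\eps\phi\pm t$. So it is locally the graph of a function $u$, with $\pm D^2u\leq-\eps D^2\phi$ at that point. Then $A$ is definite and $S_{r+1}\neq0$, a contradiction. The rest follows by letting $\eps\to0$.

(b) In its slice, the level set touches a geodesic sphere from inside. Thus $N=\nu\partial_t+\mu\partial_\rho$ with $\mu\neq0$, and the restriction of $A$ to $T^\perp$ is $\mu$ times a negative definite form. Its trace is nonnegative because $P_1\geq0$, so $\mu<0$.
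\end{proof}

\section{The rotational $r$-minimal hypersurfaces}

Put $q=\frac{n-r-1}{r+1}$. For $a>0$, the $r$-catenoid $\mathcal M_a(r)$ is the set $\{\rho\geq a,\ |t|=\lambda(a,\rho)\}$, where
$$\lambda(a,\rho)=\int_a^\rho\frac{\sinh^qa}{\sqrt{\sinh^{2q}u-\sinh^{2q}a}}\,du.$$
Its images under ambient isometries are also called $r$-catenoids. We take the following facts from \cite[Section 2]{ENS}.
\begin{itemize}
\item $\mathcal M_a(r)$ is a properly embedded analytic $r$-minimal hypersurface, vertical along its neck $\{\rho=a,\ t=0\}$.
\item For the normal pointing towards the axis, its principal curvatures are $(\kappa,\dots,\kappa,-q\kappa)$ with $\kappa>0$, and $A$ is admissible.
\item $\lambda(a,\infty)$ increases from $0$ to $\pi/(2q)$ as $a$ goes from $0$ to $\infty$.
\item For $0<t_0<\pi/(2q)$, among the nonempty sections $\mathcal M_a(r)\cap\{t=t_0\}$ there is one of least radius $m_0$.
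\end{itemize}
It is asked in \cite{ENS} whether $m_0$ is attained by a single $a$. This is proved there for $q\geq1$, and for a restricted range of $t_0$ when $q<1$.

\begin{prop}\label{unimodal}
For all $q>0$ and $\rho>0$, the function $a\mapsto\lambda(a,\rho)$ has exactly one critical point in $(0,\rho)$, which is its maximum.
\end{prop}

\begin{proof}
Set $x=\log\sinh a$, $b=\log\sinh\rho$, $d=b-x$, and
$$k(z)=(e^{2qz}-1)^{-1/2},\qquad\theta(y)=(1+e^{-2y})^{-1/2}.$$
Then $k'<0$ and $\theta'=\theta-\theta^3>0$. The substitution $\sinh u=e^{x+z}$ gives
$$\lambda(a,\rho)=\ell(x):=\int_0^dk(z)\,\theta(x+z)\,dz.$$
Let $\tilde k=k-k(d)$, which is positive on $(0,d)$. Evaluating $\theta$ at $x+z$ in the integrals, we have
\begin{align*}
\ell'&=-k(d)\theta(b)+\int_0^dk\,\theta'\,dz=-k(d)\theta(x)+\int_0^d\tilde k\,\theta'\,dz,\\
\ell''-\ell'&=k'(d)\theta(b)+k(d)\theta(b)^3-\int_0^dk\,(\theta^3)'\,dz\\
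&=k'(d)\theta(b)+k(d)\theta(x)^3-3\int_0^d\tilde k\,\theta^2\theta'\,dz.
\end{align*}
Where $\ell'=0$, the last integral is at least $\theta(x)^2\int_0^d\tilde k\,\theta'\,dz=k(d)\theta(x)^3$, so $\ell''<0$. Thus every critical point is a strict local maximum, and there is at most one. There is one because $\lambda(a,\rho)$ is positive and tends to $0$ as $a\to0$ and as $a\to\rho$.
\end{proof}

\begin{coro}\label{count}
Let $0<t_0<\pi/(2q)$. The number of $r$-catenoids $\mathcal M_a(r)$ containing the spheres $\{\rho=R,\ t=\pm t_0\}$ is zero for $R<m_0$, one for $R=m_0$, and exactly two for $R>m_0$.
\end{coro}

\begin{proof}
Since $\lambda$ is strictly increasing in $\rho$, the number $\max_a\lambda(a,R)$ is respectively less than, equal to, and greater than $t_0$. Now apply Proposition \ref{unimodal}.
\end{proof}

\section{Maximum principles}

A point of an $r$-minimal hypersurface is a {\em saddle point}, for a given normal, if $A$ is admissible there and has a negative eigenvalue. By Lemma \ref{algebra}(b), the equation $S_{r+1}=0$ is elliptic near such a point. Smooth solutions of analytic elliptic equations are analytic \cite{Mor}, so the hypersurface is analytic near a saddle point.

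The first lemma is the known tangency principle (see \cite{HL1,FS}), in the form we need.

\begin{lem}\label{tangency}
Let two $r$-minimal hypersurfaces be tangent at $p$, and let $p$ be a saddle point of both for the same normal. Write them, in ambient coordinates centered at $p$, as graphs of functions $w_1$ and $w_2$. Then near $0$ the difference $w_1-w_2$ solves a homogeneous linear elliptic equation with smooth coefficients. If it does not change sign on a ball or half-ball centered at $0$, then it vanishes on a smaller one.
\end{lem}

\begin{proof}
Integrate the linearization of $S_{r+1}$ along $(1-s)w_1+sw_2$. At $0$, the principal part of the resulting equation is a nonzero multiple of $\int_0^1P_r((1-s)A_1+sA_2)\,ds$. This is positive definite by the convexity of $\overline\Gamma$, \eqref{restrict} and Lemma \ref{algebra}(b). Since $w_1-w_2$ and its gradient vanish at $0$, the strong maximum principle and Hopf's boundary lemma give the last assertion.
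\end{proof}

The next two lemmas allow the equation to degenerate.

\begin{lem}\label{contact}
Let $u\leq v$ be smooth functions near $x_0\in\h^n$, with $u(x_0)=v(x_0)$. Suppose that both graphs are $r$-minimal, and that the graph of $u$ has admissible shape operator for the upward normal. Then, for any $\alpha\geq0$, the restriction of $\alpha u+\phi$ to $\{u=v\}$ does not have a local maximum at $x_0$.
\end{lem}

\begin{proof}
Suppose it does. Then $f=\alpha u+\phi-\operatorname{dist}(\cdot,x_0)^4$ has a strict local maximum on $\{u=v\}$ at $x_0$. We take eigenvalues of bilinear forms with respect to $g=g_\h+du^2$. Then $D^2u\in\overline\Gamma$, and so $D^2f\in\Gamma$ on a small closed ball $\mathcal B$ about $x_0$.

Let $Y$ be the $g$-gradient of $u$ and let $\beta=D^2u(Y,\cdot)$. Fix $\Lambda$ so large that the form
$$\Theta=D^2f+\Lambda\,df\otimes df-\beta\otimes df-df\otimes\beta\ \geq\ D^2f-\Lambda^{-1}\beta\otimes\beta$$
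lies in $\Gamma$ on $\mathcal B$. Put $\psi=e^{\Lambda f}$ and $u_\eps=u+\eps\psi$. The metric of the graph of $u_\eps$ is
$$g_\eps=g+\eps(du\otimes d\psi+d\psi\otimes du)+O(\eps^2).$$
Hence there are endomorphisms $L_\eps=I-\eps\,d\psi(\cdot)Y+O(\eps^2)$ with $L_\eps^*g_\eps=g$, and
$$L_\eps^*D^2u_\eps=D^2u+\eps\big(\Lambda\psi\,\Theta+O(\eps)\big)\in\overline\Gamma+\Gamma\subset\Gamma$$
on $\mathcal B$, for small $\eps>0$. So the shape operator of the graph of $u_\eps$ lies in $\Gamma$.

On $\partial\mathcal B$ we have $\psi<\psi(x_0)$ near $\{u=v\}$, and elsewhere $u-v$ is less than a negative constant. For small $\eps$, therefore, $u_\eps-v$ attains its maximum over $\mathcal B$ at an interior point. There $Dv=Du_\eps$ and $D^2v\geq D^2u_\eps$. So the shape operator of the graph of $v$ lies in $\Gamma$, which contradicts $S_{r+1}=0$.
\end{proof}

\begin{lem}\label{hopf}
Let $p$ be a vertical point of an $r$-minimal hypersurface. Suppose that, near $p$, we have $\nu>0$ and $A$ admissible wherever $h>h(p)$. Then $\la AT,T\ra<0$ at $p$. In particular, $p$ is a saddle point.
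\end{lem}

\begin{proof}
Let $d$ be the intrinsic distance to $p$, and put
$$\varphi=h-h(p)-d^2,\qquad b=e^{\Lambda\varphi}-1,\qquad V=\{\varphi\geq0,\ d\leq\delta\}.$$
At $p$ we have $|T|=1$ and $\nabla\varphi=T$. So we can fix $\delta$ such that, on $V$, $\la\nabla\varphi,T\ra>0$, and $\la Q\nabla\varphi,\nabla\varphi\ra\geq\frac1{2n}$ whenever
\begin{equation}\label{Q}
Q\geq0,\qquad \tr Q=1,\qquad\la QT,T\ra\geq|T|^2/n.
\end{equation}
Then we fix $\Lambda$ so large that \eqref{Q} implies $\tr(Q\nabla^2b)>e^{\Lambda\varphi}$ on $V$. Since $\nu>0$ on $V\setminus\{p\}$, there is $\eps>0$ with $\nu\geq\eps b$ on $\partial V$.

Suppose that $\nu-\eps b$ has a negative minimum on $V$, necessarily at an interior point $z$. At $z$,
$$-\la AT,T\ra=\la\nabla\nu,T\ra=\eps\la\nabla b,T\ra>0.$$
So the matrix $Q$ given by Lemma \ref{algebra}(c) for $A(z)$ satisfies \eqref{Q}. Extend $Q$ by parallel transport along a curve through $z$ tangent to $T$. The function $\tr(QA)$ is nonnegative along the curve and vanishes at $z$. Hence $\tr(Q\nabla_TA)=0$ at $z$, and \eqref{derived} gives
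$$\tr(Q\nabla^2\nu)\leq\nu<\eps e^{\Lambda\varphi}<\eps\tr(Q\nabla^2b).$$
This is impossible at a minimum. So $\nu\geq\eps b$ on $V$. Differentiating at $p$ in the direction $T$, we get $-\la AT,T\ra\geq\eps\Lambda$.
\end{proof}

\section{Flat points}

In this section $M$ is $r$-minimal and satisfies (C), so that $|A|\leq|S_1|$. We study the flat points, through which $S_1$ could change sign.

\begin{lem}\label{oblique}
Let $p$ be an oblique flat point. Then $\la\nabla S_1,\nu T\ra>0$ at $p$. Moreover, $p$ lies on a connected noncompact hypersurface of $M$, closed as a subset, which consists of oblique flat points and on which $h$ is constant.
\end{lem}

\begin{proof}
Both sides of $|A|\leq|S_1|$ vanish at $p$, so $|\nabla_YA|\leq|\la\nabla S_1,Y\ra|$ for all $Y\in T_pM$. Hence $\nabla_YA=\la\nabla S_1,Y\ra B$ for a symmetric $B$ with $|B|\leq1$. By \eqref{derived},
$$(I-B)\nabla S_1=(n-1)\nu T\neq0.$$
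Since $I-B\geq0$, the first assertion follows.

Thus, near $p$, the flat set $\{S_1=0\}$ is a hypersurface of $M$, of dimension $n-1\geq2$. For linearly independent $Y,Z$ tangent to it, \eqref{structure} gives $\la Y,T\ra Z=\la Z,T\ra Y$, so $\la Y,T\ra=0$. Therefore this hypersurface is a piece of a regular level set of $h$. Along it $A$, $\nabla^2h$ and $\nabla\nu$ vanish. So it is totally geodesic in its slice, and $\nu$ is constant on it.

This description applies at every point of the closed set $\{A=0,\ h=h(p),\ \nu^2=\nu(p)^2\}$. Its component through $p$ is the required hypersurface. It is not compact, because it is immersed in $\h^n$ as a totally geodesic hypersurface.
\end{proof}

The next lemma is a counterpart of the results on convex points in \cite[Section 3]{HW1}. We prove it by integration by parts, which treats horizontal and vertical points together.

\begin{lem}\label{hull}
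Let $N$ be a unit normal near $p$, let $U=\{S_1>0\}$, and suppose that $p\in\partial U$ and that there are no oblique flat points near $p$. If $\varphi$ is a smooth function on $M$ near $p$ with $\nabla\varphi(p)\neq0$ and $\nabla^2\varphi(p)>0$, then $\varphi|_{\overline U}$ does not have a local maximum at $p$.
\end{lem}

\begin{proof}
Suppose it does. Subtracting a constant and $\operatorname{dist}(\cdot,p)^4$, we may assume that the maximum is strict and equal to $0$. Fix a small convex closed ball $\mathcal B$ about $p$, on which $\nabla\varphi\neq0$ and $\nabla^2\varphi>0$. For small $\delta>0$, the function $\eta=\max(\varphi+\delta,0)$ vanishes near $\overline U\cap\partial\mathcal B$, and $\eta\leq\delta$ on $U\cap\mathcal B$. Below, integrals are over $\mathcal B$ and constants do not depend on $\delta$.

Let $\chi$ be the indicator function of $U$. Both $P_1$ and $\nu T$ vanish on $\partial U$, so $\chi P_1$ and $\omega=\chi|\nu T|$ are Lipschitz. By \eqref{structure} and \eqref{derived}, almost everywhere
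$$\dv(\chi P_1)=(n-1)\chi\nu T,\qquad|\nabla\omega|\leq2\chi|A|\leq2\chi S_1.$$
The divergence theorem for $\chi\eta P_1\nabla\varphi$ gives
$$0=\int\chi\Big(\eta\tr(P_1\nabla^2\varphi)+\la P_1\nabla\varphi,\nabla\eta\ra+(n-1)\eta\,\nu\la T,\nabla\varphi\ra\Big).$$
On $U$ we have $P_1\geq0$ and $\tr P_1=(n-1)S_1$. So the middle term is nonnegative, and
\begin{equation}\label{int}
\int\chi\eta S_1\leq C_1\int\eta\,\omega.
\end{equation}
The divergence theorem for $\omega\eta^2\nabla\varphi/|\nabla\varphi|^2$, followed by \eqref{int}, gives
$$2\int\eta\,\omega\leq C_2\int\eta^2\big(|\nabla\omega|+\omega\big)\leq C_3\,\delta\int\eta\,\omega.$$
For small $\delta$ we get $\int\eta\omega=0$, and then $\int\chi\eta S_1=0$. This is absurd, since $\eta(p)>0$ and $p\in\overline U$.
\end{proof}

\begin{prop}\label{ends-prop}
Suppose that $M$ has finitely many horizontal ends. Then $M$ has no oblique flat point. Moreover, if $R$ is large, each end satisfies on $\{\rho>R\}$ one of the following, where $S_1$ refers to the upward normal:
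\begin{itemize}
\item[(1)] $u_i\equiv c_i$;
\item[(2)] $u_i<c_i$, $S_1\geq0$ and $S_1\not\equiv0$;
\item[(3)] $u_i>c_i$, $S_1\leq0$ and $S_1\not\equiv0$.
\end{itemize}
\end{prop}

\begin{proof}
By Lemma \ref{oblique}, the height of an oblique flat point is one of the $c_j$. Take $R$ so large that no $u_i$ takes a value $c_j\neq c_i$. Fix an end and drop its index. We first show that
\begin{equation}\label{sign}
(u-c)\,S_1\leq0\qquad\text{on }\{\rho>R\}.
\end{equation}
Otherwise, after a reflection in a slice if necessary, $u>c$ at some point $x_0$ of $U=\{\rho>R,\ S_1>0\}$. Choose a regular value $s\in(c,u(x_0))$ of $u$. Let $x$ maximize $\rho$ on the compact set $\overline U\cap\{u\geq s\}$. Then $\rho(x)>R$, and all flat points near $x$ are horizontal.

If $u(x)>s$, then $x\in\partial U$ because $D\rho\neq0$. So $x$ is flat and horizontal, and Lemma \ref{hull} with $\varphi=\cosh\rho$ gives a contradiction. If $u(x)=s$, then $x$ is not horizontal, hence not flat, so $x\in U$. Then $\rho$ has a local maximum on $\{u\geq s\}$ at $x$. This gives $\partial_\rho u\leq0$, that is $\la N,\partial_\rho\ra\geq0$, contrary to Lemma \ref{basic}(b). So \eqref{sign} holds.

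If $M$ had an oblique flat point, Lemma \ref{oblique} would give one on some end, with $\rho>R$ and $u=c$. Moving from it in the direction $T$ makes both $u-c$ and $S_1$ positive, contrary to \eqref{sign}.

Suppose now that $\{u<c\}$ is a nonempty proper subset of $\{\rho>R\}$. It contains a ball whose boundary has a point $x$ with $u(x)=c$ and $\rho(x)>R$. In that ball $S_1\geq0$, so Hopf's lemma for the mean curvature operator gives $Du(x)\neq0$. Then $u-c$ changes sign at $x$, and $S_1(x)=0$ by \eqref{sign}. Thus $x$ is an oblique flat point, which is impossible. The same applies to $\{u>c\}$. Finally, if $S_1\equiv0$ on the end, all its points are flat, hence horizontal, and $u\equiv c$.
\end{proof}

The last result of this section is modeled on \cite{HW1}. The use of Sard's theorem in its proof goes back to Richard Sacksteder \cite{Sa}.

\begin{prop}\label{mean-convex}
Suppose that $M$ is connected and embedded, has finitely many horizontal ends, and is not a slice. Then no end is of type (1), and $S_1\geq0$ on $M$ for a suitable global unit normal.
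\end{prop}

\begin{proof}
Being properly embedded, $M$ has a global unit normal. Suppose that $M$ contains $\{\rho>R_0\}\times\{c\}$, with $R_0\geq0$ minimal. Since $M$ is not a slice, $R_0>0$. Each point $p$ of $\{\rho=R_0\}\times\{c\}$ is a flat horizontal point of $M$, and near it $\{S_1\neq0\}\subset\{\rho\leq R_0\}$. Lemma \ref{hull}, applied to both normals with $\varphi=\cosh\rho$, shows that $A=0$ near $p$. So $M$ agrees with the slice near every such $p$, which contradicts the minimality of $R_0$. Hence no end is of type (1). It follows that all level sets of $h$ are compact.

Let $G$ be the flat set and $G_0$ a connected component of $G$.

\claim{1}{$G_0$ is compact, and it lies in a slice or vertical hyperplane $\mathcal P$ that is tangent to $M$ along $G_0$.}

By Sard's theorem, a smooth function is constant on any connected set of critical points. By Proposition \ref{ends-prop}, the points of $G_0$ are all horizontal or all vertical. In the first case $h$ is constant on $G_0$, and the claim follows. In the second case $G_0\subset\{\rho\leq R\}$. View $\h^n$ as the hyperboloid in $\R^{n,1}$, and let $N_0\in\R^{n,1}$ be the horizontal part of $N$. Its differential $dN_0(Y)=-d\xi(AY)-\nu\la T,Y\ra\xi$ vanishes on $G_0$. So $N_0$ is constant on $G_0$, and we take $\mathcal P=(\h^n\cap N_0^\perp)\times\R$.

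\claim{2}{$G_0$ has a compact neighborhood $V$ such that $\partial V\cap G=\emptyset$ and $S_1$ does not change sign on $V$.}

The nearest point projection $M\to\mathcal P$ is a local diffeomorphism along $G_0$, and it is injective on $G_0$ because $M$ is embedded. We use it to identify a neighborhood of $G_0$ with an open subset of $\mathcal P\cong\R^n$. Let $\varphi$ be the squared distance in $\mathcal P$ to a point $o\notin G_0$. Since $M$ and $\mathcal P$ agree to second order along $G_0$, we may shrink the neighborhood so that $\nabla\varphi\neq0$ and $\nabla^2\varphi>0$ on it, for the metric of $M$.

A compact component of a locally compact space has arbitrarily small compact open neighborhoods. Applying this to $G_0\subset G$, we find in our neighborhood a compact connected smooth domain $V\supset G_0$ with $\partial V\cap G=\emptyset$. One component of $\partial V$ encloses $V$, and $V$ lies outside each of the others. We may assume that $S_1>0$ on the enclosing component.

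Suppose that $U=V\cap\{S_1<0\}$ is not empty, and let $p$ maximize $\varphi$ on $\overline U$. Since $\nabla\varphi\neq0$, and by Lemma \ref{hull} for $-N$, the point $p$ is not interior to $V$. So $p$ lies on an inner boundary component. That component is contained in $U$, so $p$ is its farthest point from $o$. The ray from $o$ through $p$ then continues outside that component, hence into $U$, and $\varphi$ increases along it. This contradiction proves Claim 2.

\medskip

Let $O^\pm$ be the union of $\{\pm S_1>0\}$ and of the interiors of those $V$ on which $\pm S_1\geq0$. These two open sets cover $M$. If $V^+$ and $V^-$ are neighborhoods of opposite signs, then $V^+\cap V^-\subset G$. So $V^+\cap V^-$ misses both boundaries; being compact and open, it is empty. Therefore $O^+\cap O^-=\emptyset$, and one of the two sets is $M$.
\end{proof}

\section{Uniqueness Results}

The general scheme of the next proof is that of \cite{S,NST}. We carry out the first reflection by means of the midpoints of vertical chords, in the spirit of \cite{KKS}.

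\begin{thm}\label{two-ends}
Let $M$ be a connected $r$-minimal hypersurface immersed in $\h^n\times\R$, $1\leq r\leq n-2$, with one or two horizontal ends. If $r\geq2$, assume {\rm(C)}. Then $M$ is embedded, and it is a slice or an $r$-catenoid.
\end{thm}

\begin{proof}
If all the ends have the same limit height, Lemma \ref{basic}(a) shows that $X$ is a covering of a slice, hence a diffeomorphism onto it. So we may assume that there are two ends, with limit heights $\pm t_0$, where $t_0>0$. Then $|h|\leq t_0$.

The vertical points form a compact set. Let $s_0\geq0$ be the least nonnegative number such that $\{h>s_0\}$ contains none of them. We orient $\{h>s_0\}$ by the upward normal.

\claim{1}{$A$ is admissible on $\{h>s_0\}$.}

By Proposition \ref{ends-prop}, $S_1\geq0$ on the upper end. So $U=\{h>s_0,\ S_1<0\}$ is relatively compact. Suppose it is not empty. For small $\eps>0$, the function $\varphi=h+\eps\phi$ attains its maximum over $\overline U$ at a point $p$ with $h(p)>s_0$. By Lemma \ref{basic}(a), $p\in\partial U$. So $p$ is flat, and it is horizontal by Proposition \ref{ends-prop}. Then $\nabla\varphi\neq0$ and $\nabla^2\varphi=\eps\phi I$ at $p$. This contradicts Lemma \ref{hull} for the downward normal, and proves the claim.

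\medskip

By a {\em pair} we mean $(p,p')\in M\times M$ with $p\neq p'$ and $\xi(p)=\xi(p')$. Its {\em level} is $\frac12(h(p)+h(p'))$. The level tends to $0$ as $\xi(p)$ goes to infinity.

\claim{2}{Let $s>0$, and suppose that no pair has level greater than $s$. Then no pair $(p,p')$ of level $s$ has $h(p)>s_0$.}

Suppose there is one. The set of pairs of level $s$ has compact closure in $M\times M$. For small $\delta>0$, the function $h(p)+\delta\phi(p)$ attains its maximum over this closure at some $(p,p')$ with $h(p)>s_0$. Since $\xi$ is injective near $p$, we have $p'\neq p$.

A neighborhood of $p$ is the graph of a function $u$. Near $p'$ we have $h\leq2s-u\circ\xi$, with equality at $p'$. So $p'$ is not vertical, and a neighborhood of $p'$ is the graph of $2s-v$ for some $v\geq u$. The graph of $v$ is $r$-minimal, and each point of $\{u=v\}$ gives a pair of level $s$. Thus $\delta^{-1}u+\phi$ has a local maximum on $\{u=v\}$ at $\xi(p)$. By Claim 1, this contradicts Lemma \ref{contact}.

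\claim{3}{$s_0=0$, and no pair has positive level.}

Suppose that the supremum $s$ of the levels exceeds $s_0$. A maximizing sequence, ordered so that $h(p)\geq h(p')$, subconverges to some $(p,p')$ with $h(p)\geq s>s_0$. Again $p\neq p'$, which contradicts Claim 2. So all levels are at most $s_0$.

Suppose that $s_0>0$. There is a vertical point $p$ at height $s_0$, and it is a saddle point by Claim 1 and Lemma \ref{hopf}. Let $(y,z)$ be Fermi coordinates of $\h^n$ such that $\{z=0\}\times\R$ is the vertical hyperplane tangent to $M$ at $p$, with $\partial_z=N(p)$. Near $p$, $M$ is a graph $z=w(y,t)$ over the product of a ball and an interval centered at $s_0$.

The function $w(y,t)-w(y,t')$ has no zero on the connected set $\{t>t',\ t+t'>2s_0\}$, because a zero would give a pair of level greater than $s_0$. By continuity, $w(y,t)-w(y,2s_0-t)$ does not change sign for $t>s_0$. Now $M$ and its reflection in $\{t=s_0\}$ are tangent at $p$, and $p$ is a saddle point of both for the normal $N(p)$. By Lemma \ref{tangency}, $w(y,t)=w(y,2s_0-t)$ near $p$. This gives pairs of level $s_0$ whose first point is higher than $s_0$, contrary to Claim 2. So Claim 3 holds.

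\medskip

Claims 1--3 also apply to the reflection of $M$ in $\{t=0\}$. Therefore {\em every pair has level $0$}, all vertical points lie in $\Sigma=\{h=0\}$, and $A$ is admissible on $\{h<0\}$ for the downward normal.

\claim{4}{$M$ is embedded, and $\Sigma$ consists of vertical saddle points. There is a compact smooth domain $\Omega\subset\h^n$, possibly disconnected, with $\partial\Omega=\xi(\Sigma)$ and connected complement $W$, such that $M\setminus\Sigma$ is the union of the graphs of $u$ and $-u$ for a positive function $u$ on $W$.}

The map $\xi$ is an injective local diffeomorphism on $\{h>0\}$ and on $\{h<0\}$. So these sets are graphs of functions $u_\pm$ over open sets $W_\pm$. By Lemma \ref{basic}(a), all their components are unbounded, so $W_\pm$ are connected. On $W_+\cap W_-$ we have $u_-=-u_+$. Since $X$ is proper, it follows that this nonempty open set is closed in both $W_+$ and $W_-$. Hence $W_+=W_-=:W$, and we put $u=u_+$.

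Near an oblique point of $\Sigma$ we would have $hS_1\geq0$ for the upward normal. Such a point would be flat, which Proposition \ref{ends-prop} excludes. So each point of $\Sigma$ is vertical or horizontal. Suppose that the compact set $Z$ of horizontal points of $\Sigma$ is not empty, and take a compact neighborhood $V$ of $Z$ without vertical points. Then $V\cap\Sigma=Z$. For small $\eps>0$, the function $\eps\phi-|h|$ attains its maximum over $V$ at an interior point. This point is not in $Z$, where the differential is $\eps\,d\phi\neq0$. So $h\neq0$ near it, contrary to Lemma \ref{basic}(a).

Thus $\Sigma$ is a nonempty compact hypersurface of $M$ made of vertical points. Extend the upward normal of $\{h>0\}$ across $\Sigma$. By Lemma \ref{hopf}, $\la AT,T\ra<0$ on $\Sigma$, so its points are saddle points. Also, the immersion $\xi|_\Sigma$ has positive mean curvature with respect to $N$, since $S_1-\la AT,T\ra>0$. In the coordinates of Claim 3, $w_t(y,0)=0$ and $w_{tt}<0$. So, near each point of $\Sigma$, the set $\{h>0\}$ projects onto the side of $\xi(\Sigma)$ opposite to $N$.

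Suppose that two points of $\Sigma$ have the same projection. The two corresponding sides are disjoint, because $\xi$ is injective on $\{h>0\}$. So the two sheets of $\xi(\Sigma)$ are tangent with opposite normals, and each lies on the side of the other into which the normal points. Then the sum of their mean curvatures is at most $0$, a contradiction. Hence $X$ is injective, and so it is an embedding. Finally, $\xi(\Sigma)\cap W=\emptyset$ because all levels are $0$. By properness, $\partial W=\xi(\Sigma)$, and $W$ lies locally on one side of it. This proves Claim 4, with $\Omega=\h^n\setminus W$.

\medskip

Since $W$ is connected, each component $\Omega_i$ of $\Omega$ has connected boundary. This boundary is analytic, because $M$ is analytic near $\Sigma$. We extend $u$ continuously by $0$ on $\Omega$. Then $M$ bounds the region $K=\{|t|\geq u\}$, and $N$ points into $K$.

\claim{5}{$\partial\Omega$ contains an open piece of a geodesic sphere.}

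Let $e$ be a unit vector at the origin, and $\gamma_e$ the geodesic it determines. Apply Alexandrov's procedure to each $\Omega_i$ with the hyperplanes orthogonal to $\gamma_e$, and stop at the first position that is critical for one of the components. We get an open half-space $\mathcal H$, with reflection $\tau$ in $\partial\mathcal H$, such that $\tau(\Omega\cap\mathcal H)\subset\Omega$. Moreover, for some $i$, the hypersurfaces $\partial\Omega_i$ and $\tau(\partial\Omega_i)$ have a common point $x_0\in\overline{\mathcal H}$ at which their inner normals agree.

We assert that $u\circ\tau\leq u$ on $\mathcal H$. The function $u\circ\tau-u$ vanishes on $\partial\mathcal H$ and tends to $0$ at infinity. If its supremum $\mu$ over $\mathcal H$ is positive, it is attained on a nonempty compact subset of $\mathcal H$. At a point $x$ of that subset, $\tau(x)\in W$, and hence $x\in W$. So both functions are smooth near $x$. Choosing $x$ to maximize $\phi$, we contradict Lemma \ref{contact} for $u\circ\tau-\mu\leq u$ and $\alpha=0$.

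Thus $K\subset\tau(K)$ over $\mathcal H$. The point $(x_0,0)$ is a saddle point of $M$ and of $\tau(M)$ for the same normal. Lemma \ref{tangency}, with a half-ball if $x_0\in\partial\mathcal H$, shows that $\partial\Omega_i$ and $\tau(\partial\Omega_i)$ share an open subset. Being compact, connected and analytic, they coincide. In particular, $\partial\mathcal H$ contains the circumcenter $o_i$ of $\Omega_i$.

Let $E_i$ be the set of $e$ such that $\Omega_i$ is symmetric about the hyperplane through $o_i$ orthogonal to $\gamma_e$. These finitely many closed sets cover the unit sphere, so some $E_i$ has an interior point. In the Klein model the hyperplane in question is $\{\la x-o_i,e\ra=0\}$. So $\Omega_i$ is symmetric about all members of a nonempty open set of hyperplanes through $o_i$. The images of a point of $\partial\Omega_i$ under these reflections fill an open piece of a sphere centered at $o_i$. This proves Claim 5.

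\medskip

Let $\mathcal C$ be the $r$-catenoid whose neck is that sphere in $\{t=0\}$. Along the piece, $M$ and $\mathcal C$ are vertical, and $N$ points towards the center because $\partial\Omega$ has positive mean curvature. By Lemma \ref{tangency}, the difference of their local graph functions solves a linear elliptic equation, and it has zero Cauchy data on $\{t=0\}$. So it vanishes there to infinite order. Being analytic, it vanishes identically.

Hence the interior $O$ of $M\cap\mathcal C$ in $M$ is not empty. By continuity, every point of $\overline O$ is a saddle point of $M$. So $M$ is analytic near it, and it belongs to $O$. Therefore $O=M$. Since $M$ is then open and closed in $\mathcal C$, we conclude that $M=\mathcal C$.
\end{proof}

\begin{thm}\label{many-ends}
Let $M$ be a connected $r$-minimal hypersurface embedded in $\h^n\times\R$, $1\leq r\leq n-2$, with finitely many horizontal ends. If $r\geq2$, assume {\rm(C)}. Then $M$ is a slice or an $r$-catenoid.
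\end{thm}

\begin{proof}
By Theorem \ref{two-ends}, it suffices to exclude the case of three or more ends. Take $R$ as in Proposition \ref{ends-prop}, and order the ends so that $u_1>u_2>u_3>\cdots$. Choose $N$ as in Proposition \ref{mean-convex}, so that $A$ is admissible everywhere. Let $K$ be the component of the complement of $M$ into which $N$ points.

The normal $N$ points upwards on ends of type (2) and downwards on ends of type (3). Since $M$ separates, these directions alternate from one end to the next. Lemma \ref{basic}(a) gives $u_1\leq c_1$, so the first three ends have types (2), (3), (2). Hence
$$u_3<c_3\leq c_2<u_2,$$
and the region between the graphs of $u_3$ and $u_2$ lies in $K$.

Fix $R'>R$ and a regular value $s$ of $h$ with $u_3<s<u_2$ on $\{\rho=R'\}$. The compact set $M\cap\{\rho\leq R'\}$ is connected, so it has points at height $s$. Let $p$ be one at which $\rho$ is largest. Then $\rho(p)<R'$. The horizontal radial segment from $p$ out to $\{\rho=R'\}$ meets $M$ only at $p$ and ends in $K$. So $\la N,\partial_\rho\ra\geq0$ at $p$, contrary to Lemma \ref{basic}(b).
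\end{proof}

The first corollary shows that each of the two theorems contains \cite[Theorem 3.2]{ENS}.

\begin{coro}\label{elliptic}
Let $M$ be connected and $r$-minimal, with finitely many horizontal ends. Suppose that $\{H_r\neq0\}$ is connected and dense, as happens when $H_{r+2}$ never vanishes. Then {\rm(C)} holds. So $M$ is an $r$-catenoid if it is embedded or has at most two ends.
\end{coro}

\begin{proof}
By \eqref{rolle}, $H_{r+2}\neq0$ implies $H_r\neq0$. Since $H_r\not\equiv0$, the function $h$ is not constant, so it has a nonempty compact regular level set. Let $p$ maximize $\rho$ on it. As in Lemma \ref{basic}(b), for a suitable normal there are $n-1$ positive principal curvatures $\kappa_1,\dots,\kappa_{n-1}$ at $p$.

The affine function $s\mapsto\sigma_{r+1}(\kappa_1,\dots,\kappa_{n-1},s)$ is increasing, positive at $0$, and zero at $\kappa_n$. So $\kappa_n<0$, and $(\kappa_1,\dots,\kappa_{n-1},s)\in\Gamma$ for all $s>\kappa_n$. Thus $p$ is a saddle point, and $A(p)\in\Gamma_r$ by Lemma \ref{algebra}(b). The cones $\pm\Gamma_r$ are components of $\{\sigma_r\neq0\}$. By connectedness, $A\in\Gamma_r\cup(-\Gamma_r)$ on $\{H_r\neq0\}$, and (C) follows by density.
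\end{proof}

When the mean curvature is bounded, no hypothesis on the number or the shape of the ends is needed.

\begin{coro}
Let $M$ be a connected, properly embedded $r$-minimal hypersurface with bounded height and bounded $H_1$. If $r\geq2$, assume {\rm(C)}. If the asymptotic boundary of $M$ lies in finitely many spheres $\partial_\infty\h^n\times\{c_j\}$, then $M$ is a slice or an $r$-catenoid.
\end{coro}

\begin{proof}
By Lemma \ref{basic}(a), $M$ is not compact. The oscillation of $h$ on intrinsic unit balls tends to $0$ at infinity, and $|\nabla^2h|\leq|A|\leq n|H_1|$ is bounded. Hence $T\to0$ at infinity. So, over the exterior of a large ball, $\xi$ is a proper local diffeomorphism, and therefore a finite covering. This covering is trivial because $n\geq3$. Thus $M$ has finitely many horizontal ends, and Theorem \ref{many-ends} applies.
\end{proof}

Two cases remain outside the reach of our arguments.

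\medskip

\noindent{\bf Question:} Can (C) be omitted when $r\geq2$? Does Theorem \ref{many-ends} hold for immersed hypersurfaces with three or more ends?

\medskip

For the second problem, the immersed fillings constructed in Euclidean space by Jiangcheng You and Heng Zhang \cite{YZ} may be useful.

\end{document}
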